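\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\YM}{YM}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Irreducibility in complex quantum Chern--Simons]{Irreducibility in higher-genus complex quantum Chern--Simons theory}
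\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the unitary mapping class group representations of $\SL(2,\C)$ Chern--Simons theory at imaginary level, in the skein-theoretic quantisation, for closed surfaces of genus at least two.
First we determine their irreducible decomposition, under the whole group and under every subgroup containing a power of each Dehn twist.
Then we show that the representations at different values of the quantum parameter have only the vacuum in common.
Both statements fail in genus one.
The proofs rest on an asymptotic expansion of the powers of a Dehn twist, whose coefficients are products of Askey--Wilson polynomials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction and main results}

Quantum Chern--Simons theory attaches to a closed oriented surface $\Sigma$ a Hilbert space with an action of the mapping class group $\Gamma$.
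For compact gauge groups these representations are finite-dimensional, and basic theorems say that they are as large as possible: in rank one and at prime levels they are irreducible~\cite{Ro}, and even have dense image~\cite{LW}.
For complex groups the theory depends on a level $t=k+is$, and the Hilbert spaces are infinite-dimensional~\cite{Wi}.
In genus one the representations were computed by Andersen and Marzioni~\cite{AM}, and Andersen, Malus\`a and Rembado proved that the real and K\"ahler polarisations give the same answer~\cite{AMR}.
In higher genus the Hitchin--Witten connection is projectively flat~\cite{AG}, but we know of no irreducible decomposition in the literature for a closed surface, at any level or in any model of the theory.

\vspace{5pt}

In this paper we obtain this decomposition for the group $\SL(2,\C)$ and the levels $t=is$, in every genus $g\geq2$.

\vspace{5pt}

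At these levels there is a quantisation which needs no complex structure on $\Sigma$, described by Gaiotto and Teschner~\cite{GT} (see also~\cite{BNR}).
Its parameter is $q=e^{-2\pi/|s|}\in(0,1)$.
Let $\cS$ be the Kauffman bracket skein algebra of $\Sigma$ at $A=q^{1/2}$.
It has a basis of multicurves, and we write $\Omega$ for the empty one and $x\mapsto\bar x$ for complex conjugation in this basis.
Let $\tr$ be the Yang--Mills trace of Bullock, Frohman and Kania-Bartoszy\'nska~\cite{BFK}, normalised by $\tr\Omega=1$.
The quantum Hilbert space $\cH=\cH^q$ is the completion of $\cS$ for
\[
\langle x,y\rangle\coloneqq\tr(\bar xy),
\]
a form whose positivity is checked in \S~\ref{sec:pol}.
Holomorphic and antiholomorphic Wilson loops act by left and right multiplication, and $\Gamma$ acts unitarily by permuting the multicurves.

For $\xi\in H_1(\Sigma,\Z/2)$ let $\cH_\xi$ be the closed span of the vectors $x-\tr(x)\Omega$, with $x$ a multicurve of class $\xi$.
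There is an orthogonal decomposition
\[
\cH=\C\Omega\oplus\bigoplus_\xi\cH_\xi .
\]
Call a subgroup $G\subseteq\Gamma$ \emph{ample} if it contains a nontrivial power of every Dehn twist; the exponent may depend on the curve.
Subgroups of finite index are ample, and so are the kernels of the representations of the compact theory.

\begin{mainthm}[\S~\ref{sec:proofs}]\label{thm:irr}
Let $g\geq2$, $0<q<1$, and let $G$ be ample.
The line $\C\Omega$ and the spaces $\bigoplus_{\xi\in O}\cH_\xi$, for $O$ a $G$-orbit in $H_1(\Sigma,\Z/2)$, are irreducible and pairwise inequivalent representations of $G$.
In particular $\cH$ has exactly three irreducible summands under $\Gamma$, namely $\C\Omega$, $\cH_0$ and $\bigoplus_{\xi\neq0}\cH_\xi$.
\end{mainthm}

Before completion $\cS$ splits into infinitely many invariant subspaces, one for each topological type of multicurve.
The theorem says that only the homology class survives.
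Next we show that the representation determines the quantum parameter.

\begin{mainthm}[\S~\ref{sec:proofs}]\label{thm:disj}
Let $g\geq2$, let $G$ be ample, and let $q\neq q'$ lie in $(0,1)$.
Every bounded $G$-equivariant operator $\cH^q\to\cH^{q'}$ vanishes on $\Omega^\perp$.
\end{mainthm}

\begin{maincor}[\S~\ref{sec:proofs}]\label{cor:vac}
The only vectors of $\cH$ fixed by a non-central normal subgroup of $\Gamma$ are the multiples of $\Omega$.
\end{maincor}

\begin{rem*}
In genus one the same construction gives the permutation representation $\ell^2(\Z^2/\pm1)$, as one reads from~\cite[\S~4]{BFK}.
It does not depend on $q$, and it contains infinitely many copies of one representation.
Thus both theorems fail there.
\end{rem*}

\begin{rem*}[Scope]
We do not treat $k\neq0$, nor groups of higher rank.
The space $\cH$ is expected to agree with Witten's geometric quantisation at level $is$~\cite{GT}.
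We neither prove nor use this.
\end{rem*}

The main step takes place in a four-holed sphere (\S~\ref{sec:res}).
We compress the powers $T_\alpha^n$ of a Dehn twist to the functions of a transverse curve, and expand them as sums of decaying exponentials in $n$.
Each decay rate, or \emph{resonance}, comes with a rank-one form built from a product of two Askey--Wilson polynomials.
An intertwiner must respect all these forms, and the three-term recurrence then determines it.
In \S\S~\ref{sec:comm} and~\ref{sec:proofs} we pass from four-holed spheres to $\Sigma$.

\vspace{5pt}

Let us finally mention the closest earlier work.
For surfaces with boundary, the analogue of $\cH$ belongs to the analytic family of Costantino and Martelli~\cite{CM}.
The limit $q=1$ is $L^2$ of the $\SU(2)$ character variety, whose decomposition was asked for by Goldman~\cite{Go2}.
Our expansion has no analogue there, but the use of vectors fixed by Dehn twists comes from~\cite{Go1}.
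Sections~\ref{sec:space} and~\ref{sec:pol} are preparatory.
Formulae like Prop.~\ref{prop:planch} are known in physics as Schur indices with line defects~\cite{GKL,GT} (see also~\cite{PT}), and our proof uses the difference operators of~\cite{DS}.
The link between four-holed spheres and Askey--Wilson theory is well known~\cite{BP,BS}.

\section{The quantum Hilbert space}\label{sec:space}

Put $Q=q^2$ and
\[
\{n\}=q^n-q^{-n},\quad [n]=\frac{\{n\}}{\{1\}},\quad (a)_\infty=\prod_{i\geq0}(1-aQ^i),\quad \chi(z)=-z-z^{-1}.
\]
Signs $\pm$ in the exponents of a factor indicate the product over all choices of signs.
Let $\sigma$ be the semicircle probability measure on $I=[-2,2]$, let $S_n$ be its monic orthonormal polynomials, and put $\Delta_n=S_n(-[2])=(-1)^n[n+1]$.
Curves are simple, closed and essential.
For Jones--Wenzl idempotents and fusion we follow~\cite{KL}.

\subsection{Symbols}

Let $P$ be a pants decomposition, viewed as a set of curves.
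For a multicurve $x$ let $m(x)\in\N^P$ be its vector of geometric intersection numbers.
The letter $m$ always denotes a vector arising in this way.
Let $\cS_{\leq m}$ be the span of the multicurves with $m(x)\leq m$ componentwise, and $\gr_m$ its quotient by those with $m(x)\neq m$.

Left and right multiplication by the curves $e\in P$ give commuting operators $L_e,R_e$ preserving $\cS_{\leq m}$.
If $m_e>0$, every resolution of $e\cdot x$ lowers $m_e$ by at least two, except the two which twist $x$ by $\pm1/m_e$ of a turn.
Hence on $\gr_m$
\begin{equation}\label{eq:LR}
L_e=\chi(A^{m_e}w_e),\qquad R_e=\chi(A^{-m_e}w_e),\qquad T_e=(-w_e)^{m_e},
\end{equation}
where $-w_e$ is the fractional twist and $T_e$ is the Dehn twist of the same handedness.
If $m_e=0$ we write $e=\chi(w_e)$, and~\eqref{eq:LR} still holds.
Choose a base multicurve $x_m$ with $m(x_m)=m$ and no component in $P$.
Dehn--Thurston coordinates~\cite{PH} then identify $\gr_m$ with the Laurent polynomials in $w=(w_e)$ which are invariant under $w_e\mapsto w_e^{-1}$ whenever $m_e=0$.

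For $j\geq1$ put $D_{e,j}=L_e^2+R_e^2-(q^j+q^{-j})L_eR_e+\{j\}^2$.
By~\eqref{eq:LR} it acts on $\gr_m$ as multiplication by
\begin{equation}\label{eq:mult}
(q^{m_e}+q^{-m_e}-q^j-q^{-j})(w_e^2+w_e^{-2}-q^j-q^{-j}),
\end{equation}
which is zero when $m_e=j$.
So for $x\in\cS$ and $M$ large, the operator $D=\prod_e\prod_{m_e<j\leq M}D_{e,j}$ sends $x$ into $\cS_{\leq m}$.

\begin{defn}
The \emph{symbol} $x^{(m)}(w)$ is the class of $Dx$ in $\gr_m$, divided by the function by which $D$ acts on $\gr_m$.
\end{defn}

It is a rational function independent of $M$, with at most simple poles along $w_e^2=q^{\pm j}$ for $j>m_e$.
The operators $L_e,R_e,T_e$ act on symbols by~\eqref{eq:LR}.
If $x$ is a multicurve, then $x^{(m)}=0$ unless $m\leq m(x)$, and $x^{(m(x))}$ is its class in $\gr_{m(x)}$.

\subsection{The Yang--Mills trace}

Let $\Sigma^\circ$ be the complement of a disc in $\Sigma$, with boundary curve $\partial$.
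Its skein algebra has a basis given by the admissible colourings $c$ of a trivalent spine, and the coefficient $\YM^\circ$ of the zero colouring is a trace~\cite[\S~3]{BFK}.
By fusion this basis is orthogonal for $\YM^\circ(\bar xy)$, with square norms
\begin{equation}\label{eq:Nc}
N_c=\prod_{\text{vertices}}\theta(c_1,c_2,c_3)\Big/\prod_{\text{edges}}\Delta_{c_e}>0 ,
\end{equation}
where $\theta$ is the value of the theta graph.
So the Cauchy--Schwarz inequality holds for $\YM^\circ$.
We quote two further results.
\begin{itemize}
\item For disjoint curves $\gamma_i$, the number $\YM^\circ(\prod_iS_{n_i}(\gamma_i))$ is the sum of $\prod_f\Delta_{c(f)}^{\operatorname{eu}(f)}$ over the colourings of the complementary regions $f$ which are admissible with $n_i$ along $\gamma_i$ and vanish at the boundary~\cite[\S~3]{FK}.
Here $\operatorname{eu}$ is the Euler characteristic.
\item The series $\YM(x)=\sum_n\Delta_n\YM^\circ(S_n(\partial)x)$ converges and descends to a $\Gamma$-invariant trace on $\cS$~\cite[\S~4]{BFK}.
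By definition $\tr=\YM/\YM(\Omega)$.
\end{itemize}

The weight of a pair of pants is $\Psi(a,b,c)=\sum_nS_n(a)S_n(b)S_n(c)/\Delta_n$.
It has the product form (cf.~\cite{GRRY})
\begin{equation}\label{eq:Psi}
\Psi\bigl(\chi(z_1),\chi(z_2),\chi(z_3)\bigr)=C\,\frac{\prod_i(Qz_i^{\pm2})_\infty}{(qz_1^{\pm1}z_2^{\pm1}z_3^{\pm1})_\infty},\qquad C>0 .
\end{equation}
Indeed, multiply both sides by $z_1-z_1^{-1}$.
The left side becomes an alternating sum of logarithmic derivatives of the four theta functions in the denominator.
Both sides are then odd elliptic functions on $\C^*/Q^{\Z}$ with the same four simple poles.
They vanish at the four half-periods, so they are proportional.
By symmetry the ratio is constant, and it is positive since $\int\Psi\,d\sigma^3=1$.

Let $\mu_P$ be the probability measure on $I^P$ proportional to $\prod_{\text{pants}}\Psi\cdot\prod_ed\sigma(e)$.
Its density is analytic and strictly positive.

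\begin{lem}\label{lem:trace}
For $x\in\cS$ one has $\tr x=\int x^{(0)}d\mu_P$.
\end{lem}

\begin{proof}
Remove the disc between some $e\in P$ and a parallel copy $e'$.
This gives a pants decomposition $P^\circ$ of $\Sigma^\circ$, and symbols which are polynomial in $\partial$.
Note that $\int S_aS_bS_c\,d\sigma$ is $1$ for admissible triples and $0$ otherwise.
So the first result quoted above says that on $\C[P^\circ,\partial]$ the trace $\YM^\circ$ is integration against $\mu^\circ=\prod\Psi\prod d\sigma$.

Lift $x$ to $\Sigma^\circ$, and write $Dx=\delta x^{(0)}$, where by~\eqref{eq:mult} the polynomial $\delta$ has no zero on the cube.
For a polynomial $f$ the trace property gives
\[
\YM^\circ(f\delta x)=\YM^\circ(fDx)=\int f\delta\,x^{(0)}d\mu^\circ .
\]
Let $f\delta\to1$ uniformly.
By Cauchy--Schwarz, $\YM^\circ(x)=\int x^{(0)}d\mu^\circ$.

Now write $x^{(0)}=\sum_jS_j(\partial)f_j$, a finite sum.
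Let $\Psi'$ be the product of the weights other than $\Psi(e,e',\partial)$, and put $I_{jk}=\int f_j\Psi'S_k(e)S_k(e')\prod d\sigma$.
By analyticity $I_{jk}$ decays exponentially in $k$, and $\sum_kI_{jk}$ is the integral of $f_j\Psi'$ over the diagonal $e=e'$.
Moreover $\sum_n\Delta_n\int S_nS_jS_k\,d\sigma=\Delta_j\Delta_k$, with all terms of one sign.
Therefore
\[
\YM(x)=\sum_{n,j,k}\frac{\Delta_n}{\Delta_k}\,I_{jk}\int S_nS_jS_k\,d\sigma=\sum_j\Delta_j\sum_kI_{jk}.
\]
Up to normalisation this is the $\mu_P$-integral of $x^{(0)}$ restricted to $e'=e$ and $\partial=-[2]$.
That restriction is the symbol on $\Sigma$, because filling in the disc is an algebra homomorphism.
\end{proof}

The measure $\mu_P$ is invariant under $e\mapsto(-1)^{\eta(e)}e$ for $\eta\in H^1(\Sigma,\Z/2)$, and every multicurve is a monomial in some $P$.
So $\tr$ vanishes on multicurves of nonzero class, and the $H_1(\Sigma,\Z/2)$-grading of $\cS$ is orthogonal.

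\section{Polarisations from pants decompositions}\label{sec:pol}

To a pair of pants with cuffs $e_1,e_2,e_3$ we attach four vectors $\ell\in\frac12\Z^P$: the vector $\frac12(e_1+e_2+e_3)$, and the three obtained from it by changing one sign.
Products over $\ell$ run over all of these, for all pairs of pants.
Note that $\ell\cdot m\in\Z$.

\subsection{The handlebody module}

The algebra $\cS$ acts on the skein module of the handlebody in which the curves of $P$ bound discs.
This module has a basis $v_c$ indexed by the admissible colourings of the dual graph.
Put $n_e=c_e+1$ and $z_e=q^{n_e}$, so that $e\,v_c=\chi(z_e)v_c$, and write
\[
x\,v_c=\sum_{k\in\Z^P}F^x_k(c)\,v_{c+k}.
\]
For a multicurve, fusion shows that $F^x_k=0$ unless $|k_e|\leq m_e(x)$ for all $e$.
We only use colourings deep inside the admissible cone; the corresponding points $z$ are Zariski dense.

\begin{lem}\label{lem:G}
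For a multicurve $x$ with $m(x)=m$, the product $F^x_{-m}(c+m)F^x_m(c)$ equals
\[
G_m(z)=\prod_e\frac{\{n_e\}}{\{n_e+m_e\}\prod_{j=0}^{m_e-1}\{n_e+j\}^2}\;\prod_\ell\prod_{j=1}^{|\ell\cdot m|}\bigl\{\operatorname{sgn}(\ell\cdot m)\,\ell\cdot n-\tfrac12+j\bigr\}.
\]
\end{lem}

\begin{proof}
Work over $\mathbb Q(A)$, with the involution $A^*=A^{-1}$.
Doubling the handlebody gives a Hermitian form for which multicurves are self-adjoint and the $v_c$ are orthogonal, with square norms~\eqref{eq:Nc}.
So the product equals $F^x_m(c)F^x_m(c)^*N_{c+m}/N_c$, and the formula for $\theta$ reads
\[
N_c=\prod_\ell[\ell\cdot n-\tfrac12]!\Big/\prod_e[n_e]\,([n_e-1]!)^2 .
\]

To compute $F^x_m(c)$, insert the Jones--Wenzl idempotent of size $c_e+m_e$ in each disc.
It absorbs crossings and twists at the cost of factors $\pm A^i$, which cancel in $FF^*$.
In each pair of pants, push the arcs of $x$ onto the vertex one at a time.
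An arc joining two different cuffs contributes only such a factor.

An arc from the first cuff to itself clasps the $p$ strands joining the other two.
The full twist of one strand around $p$ symmetrised strands has eigenvalues $A^{2p}$ and $A^{-2p-4}$, up to mirror image.
Hence it equals $A^{2p}$ times the identity plus $A^{-2}\{p\}$ times the cup-cap diagram.
The identity term leaves a cap on the first idempotent and vanishes.
So the arc contributes $\pm A^i\{p\}$ and lowers $p$ by one.
For $\ell=\frac12(e_2+e_3-e_1)$ there are $\max(0,-\ell\cdot m)$ such arcs, and initially $p=\ell\cdot n-\frac12$.
Since $\{p\}^*=-\{p\}$, the formula follows.
\end{proof}

\subsection{The Plancherel formula}

Let $dw$ be Haar measure on the torus $|w_e|=1$, and put
\begin{equation}\label{eq:omega}
\omega_m(w)=C\,2^{\#\{e\,:\,m_e>0\}}\,\frac{\prod_e(1-q^{m_e}w_e^{\pm2})(q^{m_e+2}w_e^{\pm2})_\infty^2}{\prod_\ell(q^{1+|\ell\cdot m|}w^{\pm2\ell})_\infty}.
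\end{equation}
By~\eqref{eq:Psi} we can choose $C>0$ so that $\omega_0\,dw$ projects to $\mu_P$.
Each $\omega_m$ is positive almost everywhere on the torus.

\begin{prop}\label{prop:planch}
For $x,y\in\cS$ one has $\langle x,y\rangle=\sum_m\int\overline{x^{(m)}}\,y^{(m)}\omega_m\,dw$.
\end{prop}

\begin{proof}
The functional $y\mapsto F^y_m(c)$ turns $L_e$ and $R_e$ into $\chi(q^{m_e}z_e)$ and $\chi(z_e)$, and on $\cS_{\leq m}$ it factors through $\gr_m$.
Applying it to $Dy$ gives, with $w_e=A^{m_e}z_e$,
\begin{equation}\label{eq:Fsymb}
F^y_m(c)=y^{(m)}(w)F^{x_m}_m(c).
\end{equation}
In the same way $F^{\bar x}_{-m}(c+m)=\bar x^{(m)}(w^{-1})F^{x_m}_{-m}(c+m)$.
The case $m=0$ of~\eqref{eq:Fsymb} gives, for $f\in\C[P]$,
\[
(\bar xfy)^{(0)}(z)=\sum_kf\bigl(\chi(q^kz)\bigr)\,t_k,\qquad t_k=F^{\bar x}_{-k}(c+k)F^y_k(c).
\]
Varying $f$ and solving this linear system shows that each $t_k$ is rational in $z$, and that $z_e\mapsto z_e^{-1}$ permutes the $t_k$ by $k_e\mapsto-k_e$.
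For $k=m\geq0$ we have $t_m=\bar x^{(m)}(w^{-1})\,y^{(m)}(w)\,G_m(z)$.

Now we use two identities, obtained by expanding the factors $\{\cdot\}$.
In the first the sign of $\ell$ is chosen so that $d=\ell\cdot m\geq0$, and in the second the index $e$ is omitted:
\begin{gather*}
\frac{\prod_{j=1}^d\{\ell\cdot n-\frac12+j\}}{(qz^{\pm2\ell})_\infty}=\frac{(-1)^dw^{-d\ell}}{(q^{1+d}w^{\pm2\ell})_\infty},\\
\frac{\{n\}(1-z^{\pm2})(Qz^{\pm2})^2_\infty}{\{n+m\}\prod_{j=0}^{m-1}\{n+j\}^2}=w^{2m}(1-q^mw^{\pm2})(q^{m+2}w^{\pm2})^2_\infty .
\end{gather*}
On each pair of pants $\sum d$ is even and $\sum d\ell=\sum_im_{e_i}e_i$.
So all signs and monomials cancel, and
\[
2^{\#\{e\,:\,m_e>0\}}\,t_m(z)\,\omega_0(z)=\bar x^{(m)}(w^{-1})\,y^{(m)}(w)\,\omega_m(w).
\]
The right side has no pole on the tori $|w_e|=A^{\vartheta m_e}$ with $0\leq\vartheta\leq1$.
Apply Lem.~\ref{lem:trace} to $\bar xy$, and move the integral of each term from $|z_e|=1$ to $|w_e|=1$.
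\end{proof}

Let $L^2(\omega_m)$ be the completion of $\gr_m$ for the weight $\omega_m$.
For $\Lambda\subseteq P$ let $\cK_\Lambda$ be the closure of $\C[\Lambda]$ in $\cH$, and let $E_P$ be the projection onto $\cK_P=L^2(\mu_P)$.

\begin{cor}\label{cor:pol}
The form $\langle\cdot,\cdot\rangle$ is positive definite.
The symbols identify $\cH$ with $\bigoplus_mL^2(\omega_m)$, and the closure of $\cS_{\leq m}$ with the sum over $m'\leq m$.
For any positive integers $N_e$, the common fixed space of the operators $T_e^{N_e}$, $e\in P$, is $\cK_P$.
\end{cor}

\begin{proof}
The first two claims follow from the triangularity of the symbols, by induction on $m$.
The last follows from $T_e=(-w_e)^{m_e}$.
\end{proof}

\section{Resonances on a four-holed sphere}\label{sec:res}

\subsection{The fibres}

Let $\beta\in P$ be adjacent to two different pairs of pants, with other cuffs $e_1,e_2$ and $e_3,e_4$, and put $P_0=P\setminus\{\beta\}$.
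A curve may occur twice among the $e_i$.
After exchanging $e_3$ and $e_4$ if necessary, we have $e_1\neq e_3$ and $e_2\neq e_4$.
In the four-holed sphere around $\beta$ choose curves $\alpha$ and $\gamma$ so that $\alpha,\beta,\gamma$ meet pairwise twice, $\alpha$ encloses $e_1,e_3$, and $\gamma$ encloses $e_1,e_4$.

Let $y\in I^{P_0}$ be a value of the curves of $P_0$.
Write $y_e=\chi(z_e)$ with $|z_e|=1$, and $z_i=z_{e_i}$.
We call $y$ \emph{generic} if the $z_e$, $e\in P_0$, are multiplicatively independent and $e_1e_2+e_3e_4\neq0$ at $y$.
Almost every $y$ is generic, and in this section $y$ is assumed to be so.

Let $U_{13}=(z_1z_3,\,z_1/z_3,\,z_3/z_1,\,1/(z_1z_3))$, define $U_{24}$ likewise, and let $U$ be the list of all eight numbers.
The entries of $U_{13}$ are distinct.
Each entry of $U$ occurs $r$ times, where $r=2$ if $\{e_1,e_3\}=\{e_2,e_4\}$ and $r=1$ otherwise.
For $u,u'\in U$ and $j,j'\geq1$, the equality $u^j=u'^{j'}$ forces $u=u'$ and $j=j'$.

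Let $\cS_Y$ be the span of the multicurves disjoint from $P_0$.
For $x\in\cS_Y$ let $x_j(w)$ be its symbol for the decomposition $P_0\cup\{\alpha\}$ and the vector $m=2j\alpha$, with base multicurve $\beta^j$, evaluated at $y$.
Only even intersection numbers with $\alpha$ occur, so the poles of $x_j$ in $\C^*$ are simple and lie at $w^2=Q^{\pm i}$, $i>j$.
Put
\[
\Theta^{13}_j(w)=\frac{(Q^{j+1}w^{\pm2})_\infty}{\prod_{u\in U_{13}}(q^{j+1}uw^{\pm1})_\infty},
\]
and define $\Theta_j^{24}$ likewise.
Let $\mu_{P_0}$ be the law of $y$.
By Prop.~\ref{prop:planch}, for $h\in\C[P_0]$ we have $\langle x',hx\rangle=\int h\,\langle x',x\rangle_y\,d\mu_{P_0}$, where
\begin{equation}\label{eq:fibre}
\langle x',x\rangle_y=\sum_{j\geq0}C_j(y)\int\overline{x'_j}\,x_j\,(1-Q^jw^{\pm2})\,\Theta^{13}_j\Theta^{24}_j\,dw,\qquad C_j(y)>0 .
\end{equation}
Compare with Lem.~\ref{lem:trace} for $P$, using continuity in $y$.
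On polynomials in $\beta$, the form~\eqref{eq:fibre} is the inner product of $L^2(\mu_y)$, for the probability measure
\[
d\mu_y\propto\Psi(\beta,e_1,e_2)\,\Psi(\beta,e_3,e_4)\,d\sigma(\beta).
\]

The twist $T_\alpha$ multiplies $x_j$ by $w^{2j}$, so it is unitary for~\eqref{eq:fibre}.
Let $K_n(y)$ be the compression of $T^n_\alpha$ to $\cE_y=L^2(\mu_y)\ominus\C$.
Let $K_\infty(y)$ be its weak limit, which is the compression of the projection onto the term $j=0$.
As a topological vector space we identify every $\cE_y$ with $\cE=L^2(\sigma)/\C$.

\subsection{Askey--Wilson polynomials}

In the handlebody module for $P_0\cup\{\alpha\}$ the curve $\beta$ acts tridiagonally.
After rescaling the basis it becomes
\[
J_z\mathbf e_i=\mathbf e_{i+1}+b(Q^iz)\,\mathbf e_i+a(Q^{i-1}z)\,\mathbf e_{i-1},
\]
where $a=G_{2\alpha}$ and $b=\beta_0$.
Explicitly,
\begin{equation}\label{eq:ab}
\begin{gathered}
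a(z)=\frac{\prod_{u\in U}(1-quz)}{(1-z^2)(1-Qz^2)^2(1-Q^2z^2)},\\
b(z)=\frac{\chi(z)(e_1e_4+e_2e_3)+[2](e_1e_2+e_3e_4)}{\chi(z)^2-[2]^2}.
\end{gathered}
\end{equation}
The first formula is Lem.~\ref{lem:G}.
For the second, resolve the two crossings of $\alpha\beta$ and of $\alpha\gamma$, and use that $x_0$ is unchanged by $T_\alpha$.
This gives $\chi(z)\beta_0=[2]\gamma_0+e_1e_4+e_2e_3$ and $\chi(z)\gamma_0=[2]\beta_0+e_1e_2+e_3e_4$.

For a polynomial $f=f(\beta)$, equation~\eqref{eq:Fsymb} gives the following identity of rational functions:
\begin{equation}\label{eq:fj}
f_j(q^jz)=\text{the coefficient of $\mathbf e_j$ in $f(J_z)\mathbf e_0$}.
\end{equation}
Hence $f_j$ is bounded at $0$ and $\infty$.
The right side is a sum over lattice paths from $0$ to $j$.
Since $b(1/z)=b(z)$ and $a(1/(Qz))=a(z)$, reflecting and reversing the paths shows that $f_j(1/w)=f_j(w)$.

We recall the following from~\cite{AW}.
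Let $t_1,\dots,t_4$ be complex numbers with $0<|t_i|<1$, and put $E=\prod t_i$, $s_+=\sum t_i$, $s_-=\sum t_i^{-1}$.
The complex measure on $I$
\[
d\nu(x)\propto\frac{(Q\zeta^{\pm2})_\infty}{\prod_i(t_i\zeta^{\pm1})_\infty}\,d\sigma(x),\qquad x=\chi(\zeta),
\]
can be normalised to have mass one.
It has monic orthogonal polynomials satisfying $xp_k=p_{k+1}+b_kp_k+a_kp_{k-1}$, with
\begin{align*}
a_k&=\frac{(1-Q^k)(1-EQ^{k-2})\prod_{i<i'}(1-t_it_{i'}Q^{k-1})}{(1-EQ^{2k-3})(1-EQ^{2k-2})^2(1-EQ^{2k-1})},\\
b_k&=-Q^{k-1}\frac{(1+EQ^{2k-1})(Qs_++Es_-)-Q^{k-1}(1+Q)E(s_++Qs_-)}{(1-EQ^{2k-2})(1-EQ^{2k})}.
\end{align*}
For $u=z_1z_3$ take $(t_i)=(qz_1z_2,\,qz_1/z_2,\,qz_3z_4,\,qz_3/z_4)$, and define the $t_i$ for the other $u\in U$ by symmetry.
Then $E=Q^2u^2$, and
\[
s_++Qs_-=q(e_1e_2+e_3e_4),\qquad Qs_++Es_-=q^3u(e_1e_4+e_2e_3).
\]
Comparing with~\eqref{eq:ab} we find
\[
a_k=a(quQ^{k-1}),\qquad b_k=b(quQ^k).
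\]
In particular $a_k\neq0$ for $k\geq1$, and $a_k\to1$, $b_k\to0$ exponentially.
Also $b_0\neq0$, because $\chi(qu)$ is not real and $y$ is generic.

Define continuous functionals on $L^2(\sigma)$ by $\phi^u_{kl}(f)=\int fp_kp_l\,d\nu$.
As $a(qu/Q)=0$, the matrix $J_{qu}$ preserves the span of the $\mathbf e_i$ with $i\geq0$, and acts there as multiplication by $x$ on the $p_i$.
So~\eqref{eq:fj} gives, for $k\geq0$,
\begin{equation}\label{eq:nodes}
f_j(q^{j+1}uQ^k)=\frac{\phi^u_{k,k+j}(f)}{a_1\cdots a_{k+j}}.
\end{equation}
For $k<l$ the functional $\phi^u_{kl}$ descends to a nonzero functional on $\cE$.
The functionals $\phi^u_{0l}$, $l\geq1$, are linearly independent.
They separate the points of $\cE$, since $d\nu/d\sigma$ is continuous and nowhere zero.

\subsection{The resonance expansion}

An intertwiner need not preserve polynomials, so we must continue the symbols of arbitrary $L^2$-functions.

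\begin{lem}\label{lem:cont}
The map $f\mapsto(Q^{j+1}w^{\pm2})_\infty f_j(w)$ extends to a continuous linear map from $L^2(\sigma)$ to the holomorphic functions on $\C^*$.
\end{lem}

\begin{proof}
Let $f$ be a polynomial and $H=f_j\Theta^{13}_j$.
Then $H(1/w)=H(w)$, and the only poles of $H$ are simple ones at $\zeta$ and $\zeta^{-1}$, for $\zeta=q^{j+1}uQ^k$ with $u\in U_{13}$ and $k\geq0$.
From the definition, $\Theta^{13}_j(Qw)/\Theta^{13}_j(w)=Q+O(w)$ as $w\to0$.
Thus $H=O(|w|)$ on the circles $|w|=q^jQ^k$, and $\Res_\zeta\Theta^{13}_j=O(|\zeta|^2)$.
Cauchy's formula on the annuli between these circles and their inverses gives
\[
H(w)=\sum_\zeta f_j(\zeta)\,\Res_\zeta\Theta^{13}_j\,\Bigl(\frac1{w-\zeta}-\frac{\zeta^{-2}}{w-\zeta^{-1}}\Bigr).
\]

The transfer matrices of the recurrence for $p_k$ converge, uniformly on $I$, to matrices whose $n$-th powers are $O(n)$.
So $\sup_I|p_k|=O(e^{\varepsilon k})$ for every $\varepsilon>0$.
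By~\eqref{eq:nodes}, the terms of index $k$ in the series are $O(Q^ke^{2\varepsilon k})\|f\|$, uniformly on compact sets which avoid the poles.
Multiplying by the denominator of $\Theta^{13}_j$ and using the maximum principle gives the claim.
\end{proof}

Hence~\eqref{eq:nodes} and the symmetry of $f_j$ hold for all $f\in L^2(\sigma)$.
The case $j=0$ and Montel's theorem show that $K_\infty(y)$ is compact.
It is nonzero because $b$ is not constant.

Define the \emph{resonances}
\[
\lambda(u,k,l)=u^{2(l-k)}Q^{(l-k)(l+k+1)},\qquad u\in U,\quad 0\leq k<l .
\]
For any $N\geq1$, the number $\lambda(u,k,l)^N$ determines $u$ and $l-k$ through its argument, and then $k$ and $l$ through its modulus.

\begin{prop}\label{prop:res}
Let one of $x,x'$ lie in $\cS_Y$, and let the other be a function of $\beta$ in $L^2(\sigma)$.
If $0<\varepsilon<1$ is not a power of $Q$, then as $n\to+\infty$
\[
\langle x',T_\alpha^nx\rangle_y=\mathrm{const}+\sum_{|\lambda|>\varepsilon}\Pi_\lambda(n)\,\lambda^n+O(\varepsilon^n),
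\]
where the $\Pi_\lambda$ are polynomials of degree less than $r$.
For $\lambda=\lambda(u,k,l)$, the coefficient of $n^{r-1}$ in $\Pi_\lambda$ is
\[
C_\lambda\,\bar x'_j(\zeta^{-1})\,x_j(\zeta),\qquad j=l-k,\quad\zeta=q^{j+1}uQ^k,
\]
with $C_\lambda\neq0$ independent of $x,x'$.
\end{prop}

\begin{proof}
The sum~\eqref{eq:fibre} is finite, and its term $j=0$ does not depend on $n$.
For $j\geq1$ the integrand is
\[
w^{2jn}\,\bar x'_j(w^{-1})\,x_j(w)\,(1-Q^jw^{\pm2})\,\Theta^{13}_j(w)\,\Theta^{24}_j(w).
\]
By Lem.~\ref{lem:cont} it is meromorphic on $0<|w|\leq1$, with poles only at the points $\zeta$.
These are not real, so the symbols are regular there and the product of the last three factors has a pole of order exactly $r$.
Move the contour to $|w|^{2j}=\varepsilon$, and note that $\zeta^{2j}=\lambda$.
\end{proof}

For two functions $f,f'$ of $\beta$, equation~\eqref{eq:nodes} shows that this coefficient is a fixed nonzero multiple of $\phi^u_{kl}(\bar f')\,\phi^u_{kl}(f)$.
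The polynomials $\Pi_\lambda$ are determined by the values of the expansion at the multiples of any given $N$.

\subsection{Intertwiners between fibres}

Let $\psi_n$ be the Chebyshev polynomial with $\psi_n(z+z^{-1})=z^n+z^{-n}$, and put
\[
h_n=\psi_n(e_1)\psi_n(e_2)+\psi_n(e_3)\psi_n(e_4)\in\C[P_0],\qquad n\geq0 .
\]
In the next statement primes refer to a second parameter $q'$ and generic point $y'$, for the same curves.

\begin{prop}\label{prop:fibre}
Fix $N\geq1$, and let $n$ run over $N\Z$.
\begin{enumerate}
\item The operators $K_n(y)$ act irreducibly on $\cE_y$.
\item Let $X\colon\cE_y\to\cE'_{y'}$ be unitary, with $XK_n(y)=K'_n(y')X$.
Then $q=q'$, and there is a sign $\rho$ such that $X$ is a multiple of the map $f(x)\mapsto f(\rho x)$ of $\cE$, and $h_i(y')=\rho^ih_i(y)$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be a bounded intertwiner and $f,f'$ polynomials of mean zero.
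Prop.~\ref{prop:res} applies to both sides of
\begin{equation}\label{eq:compare}
\langle f',T_\alpha^nXf\rangle_{y'}=\langle X^*f',T^n_\alpha f\rangle_y .
\end{equation}
Fix $u\in U$ and drop it from the notation.
We will use the expansions, valid for $k<l$,
\begin{equation}\label{eq:lin}
\begin{aligned}
p_kp_l&=p_{l+k}+\dots+a_la_{l-1}\cdots a_{l-k+1}\,p_{l-k},\\
p_1p_l&=p_{l+1}+(b_l-b_0)p_l+a_lp_{l-1}.
\end{aligned}
\end{equation}

(1) Take $(q',y')=(q,y)$.
Comparing the coefficients of $n^{r-1}\lambda^n$ in~\eqref{eq:compare} shows that $\phi_{kl}\circ X=\kappa_{kl}\phi_{kl}$ for some scalars $\kappa_{kl}$.
Put $\epsilon_l=\kappa_{0l}$.
By~\eqref{eq:lin}, $\epsilon_{l+1}=\kappa_{1l}=\epsilon_{l-1}$ for $l\geq2$.
For large $l$ we have $b_l\neq b_0$, so also $\epsilon_l=\kappa_{1l}$.
Thus all $\epsilon_l$ are equal, and $X$ is a scalar.

(2) Since $X$ is invertible, every resonance occurs on its side of~\eqref{eq:compare}.
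So the sets $\{\lambda^N\}$ and $\{\lambda'^N\}$ coincide.
The largest modulus is $Q^{2N}$, attained for $(k,l)=(0,1)$.
Hence $q=q'$, and $u'^{2N}=u^{2N}$ for some $u'\in U'$.
Then $\lambda(u,k,l)^N=\lambda(u',k,l)^N$ for all $k<l$, and as before $\phi'_{kl}\circ X=\kappa_{kl}\phi_{kl}$, now with $\kappa_{kl}\neq0$.

Put $\epsilon_l=\kappa_{0l}$ and $r_l=a'_l/a_l$.
The first terms in~\eqref{eq:lin} give $\kappa_{kl}=\epsilon_{l+k}$.
The last terms, for $k=1$ and $k=2$, then give
\[
\frac{\epsilon_{l+1}}{\epsilon_{l-1}}=r_l\quad(l\geq2),\qquad\frac{\epsilon_{l+2}}{\epsilon_{l-2}}=r_lr_{l-1}\quad(l\geq3).
\]
So $r_{l+1}=r_l$ for $l\geq3$, and this constant is $\lim r_l=1$.
Both $a_l$ and $a'_l$ are rational in $Q^l$, so they agree for all $l$, and $\epsilon_{l+1}=\epsilon_{l-1}$ for $l\geq2$.

The middle term gives $(b'_l-b'_0)\epsilon_l=(b_l-b_0)\epsilon_{l+1}$ for $l\geq2$.
Hence $\epsilon_{l+1}/\epsilon_l$ tends to $\rho=b'_0/b_0$.
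This ratio alternates between a number and its inverse, so it is constant and $\rho=\pm1$.
Therefore $b'_l=\rho b_l$ for $l\geq2$, and so for all $l$.
It follows that $p'_l(x)=\rho^lp_l(\rho x)$ and that $\nu'$ is the image of $\nu$ under $x\mapsto\rho x$.
The functionals $\phi'_{0l}$ thus take the same values on $Xf$ and on $\rho\epsilon_1f(\rho x)$, so these are equal in $\cE$.

As $X$ is unitary, the variance of $f$ for $\mu_y$ is proportional to that of $f(\rho x)$ for $\mu_{y'}$.
Taking indicators of short intervals shows that $\mu_{y'}$ is the image of $\mu_y$ under $x\mapsto\rho x$.
The claim on the $h_i$ follows, since by~\eqref{eq:Psi}
\[
\log\frac{d\mu_y}{d\sigma}\bigl(\chi(\zeta)\bigr)=\mathrm{const}+2\log(Q\zeta^{\pm2})_\infty+\sum_{i\geq1}\frac{q^i\,h_i(y)}{i(1-Q^i)}(\zeta^i+\zeta^{-i}).\qedhere
\]
\end{proof}

\section{The commutant in one polarisation}\label{sec:comm}

In this section $G$ is generated by even powers $T_\gamma^{N_\gamma}$, one for each curve $\gamma$, and $X$ is a bounded self-adjoint operator on $\cH$ commuting with $G$.
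By Cor.~\ref{cor:pol}, $X$ commutes with every $E_P$.
We will prove the following.

\begin{prop}\label{prop:scalar}
The vector $\Omega$ is an eigenvector of $X$, and $X$ acts by a scalar on each space $\cK_P\cap\cH_\xi$.
\end{prop}

\subsection{Direct integrals}

The next lemma is a form of the standard decomposition theory for type I representations.

\begin{lem}\label{lem:dirint}
Consider a direct integral of separable Hilbert spaces over a standard measure space, and a countable self-adjoint family of decomposable operators $K_i$.
Suppose that on each fibre the $K_i(y)$ act irreducibly and one of them is compact and nonzero.
Let $B$ be a bounded measurable field of operators, such that every unitary intertwining the $K_i(y)$ with the $K_i(y')$ also intertwines $B(y)$ with $B(y')$.
Then $B$ lies in the von Neumann algebra $\mathcal N$ generated by the $K_i$.
\end{lem}

\begin{proof}
Enumerate the polynomials in the $K_i$ with coefficients in $\mathbb Q(\sqrt{-1})$ as $C_1,C_2,\dots$.
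Let $p$ be the spectral projection of $C_j^*C_j$ for $(a^2,\infty)$.
The projection onto the closed span of the ranges of all $C_kp$ lies in $\mathcal N$.
By irreducibility it is the indicator function of the set where $\|C_j(y)\|>a$.
So $\mathcal N$ contains all bounded measurable functions of $\Phi(y)=(\|C_j(y)\|)_j$.

An irreducible representation of a $C^*$-algebra whose image contains a nonzero compact operator is determined by its kernel~\cite[Cor.~4.1.10]{Di}.
So fibres with the same value of $\Phi$ are unitarily equivalent.
By von Neumann's selection theorem $\Phi$ has a measurable section $\varsigma$.
By Kaplansky's density theorem we can measurably choose indices $j_n(\varphi)$ such that $C_{j_n(\varphi)}$ converges to $B$, boundedly and strongly, on the fibre over $\varsigma(\varphi)$.
By the hypothesis on $B$, the same holds on every fibre with $\Phi(y)=\varphi$.
The fields $y\mapsto C_{j_n(\Phi(y))}(y)$ lie in $\mathcal N$ and converge strongly to $B$.
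\end{proof}

Let $\beta\in P$ be as in \S~\ref{sec:res}, and let $\mathbb E_\beta$ be the projection of $\cK_P$ onto $\cK_{P_0}$.
Then $\cK_P=\cK_{P_0}\oplus\int^\oplus\cE_y\,d\mu_{P_0}$, and the compression of $T^n_\alpha$ to $\cK_P$ is $1\oplus\int^\oplus K_n(y)$.
The operator $X$ commutes with these compressions for $n\in N_\alpha\Z$, and hence with their weak limit.
By Prop.~\ref{prop:fibre}(1) their common fixed space is $\cK_{P_0}$, so $X$ commutes with $\mathbb E_\beta$.

Up to an equivalent norm, $\cK_P=\bigotimes_{e\in P}L^2(\sigma)$.
Let $B$ be a bounded operator on $L^2(\sigma)$ which kills the constants and changes parity by $n$, and let $B_\beta$ be its action on the factor $\beta$.
By Prop.~\ref{prop:fibre}(2), Lem.~\ref{lem:dirint} applies to the field $h_n(y)B$, with the family consisting of $K_\infty$ and the $K_i$, $i\in N_\alpha\Z$.
So $X$ commutes with $(1-\mathbb E_\beta)h_nB_\beta$.
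Equivalently,
\begin{equation}\label{eq:key}
[X,h_nB_\beta]\,\cK_P\subseteq\cK_{P_0}.
\end{equation}

\subsection{Simple decompositions}

Call $P$ \emph{simple} if every pair of pants has three distinct cuffs.
Then the above applies to every $\beta\in P$.

\begin{proof}[Proof of Prop.~\ref{prop:scalar} for simple $P$]
Since $X$ commutes with all $\mathbb E_\beta$, it preserves every $\cK_\Lambda$, including $\cK_\emptyset=\C\Omega$.
For $\Lambda\neq\emptyset$ it also preserves the closed subspace $\cK_{<\Lambda}=\sum_{e\in\Lambda}\cK_{\Lambda\setminus\{e\}}$, and
\[
\mathcal D_\Lambda=\cK_\Lambda\ominus\cK_{<\Lambda}\simeq\cK_\Lambda/\cK_{<\Lambda}=\bigotimes_{e\in\Lambda}\cE .
\]
By~\eqref{eq:key} with $n=0$, the operator induced by $X$ on this quotient commutes with all even operators on each factor.
So it is a scalar on each joint parity component.
For $k\in\N^P$ with support $\Lambda$, let $c(k)$ be its eigenvalue on the class of $S_k=\prod_eS_{k_e}(e)$.
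It depends only on $\Lambda$ and on $k$ modulo $2$.

Fix such a $k$ and $\beta\in\Lambda$.
Put $\Lambda_1=\Lambda\cup\{e_1,e_2\}$ and $\Lambda_2=\Lambda\cup\{e_3,e_4\}$, naming the two sides of $\beta$ so that $|\Lambda_1|\geq|\Lambda_2|$.
We claim that for $n$ large, with residue $\bar n\in\{0,1\}$ modulo $2$,
\begin{equation}\label{eq:link}
c(k')=c(k),\qquad\text{where }k'=k+\bar n\beta+n(e_1+e_2).
\end{equation}

Take $v\in\mathcal D_\Lambda$ congruent to $S_k$, so that $Xv=c(k)v$.
Define $B$ by $B1=0$ and $BS_j=S_{j+\bar n}$ for $j\geq1$, and put $v'=h_nB_\beta v\in\cK_{\Lambda_1}+\cK_{\Lambda_2}$.
Consider the coefficient of $S_{k'}$ in $v'$.
We have $\psi_nS_{j+n}=S_j+S_{j+2n}$, and the coefficients of $v$ tend to zero at infinity.
So as $n\to\infty$ this coefficient tends to $2$ if $\{e_1,e_2\}=\{e_3,e_4\}$, and to $1$ otherwise.
The support of $k'$ is $\Lambda_1$, which is not a proper subset of $\Lambda_2$.
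Hence applying $X$ to $v'$ multiplies this coefficient by $c(k')$.
On the other hand~\eqref{eq:key} gives $(X-c(k))v'\in\cK_{P_0}$, and $k'_\beta\neq0$.
This proves~\eqref{eq:link}.

If $\Lambda\neq P$, some $\beta\in\Lambda$ shares a pair of pants with a curve outside $\Lambda$.
So~\eqref{eq:link} with $n$ even enlarges the support without changing the parities, until the support is $P$.
Then~\eqref{eq:link} with $n$ odd changes the parities on the three cuffs of any given pair of pants.
These changes generate the kernel of $(\Z/2)^P\to H_1(\Sigma,\Z/2)$.
Thus $c(k)$ depends only on the homology class of $k$.
The spaces $\mathcal D_\Lambda$ are graded by homology and span $\cK_P\ominus\C\Omega$, which concludes the proof.
\end{proof}

\subsection{General decompositions}

\begin{proof}[Proof of Prop.~\ref{prop:scalar} in general]
We use induction on the number of pairs of pants with a repeated cuff.
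Take one of them, with cuffs $e_1=e_2$ and $\beta$.
As $g\geq2$, we are in the setting of \S~\ref{sec:res}.
For $n\geq0$, the decomposition $P^n=P_0\cup\{T^n_\alpha\gamma\}$ has fewer such pairs of pants.
So $X$ is a scalar on $\cK_{P^n}\cap\cH_\xi$.
The class of $T^n_\alpha\gamma$ is that of $e_1+e_4$, so if this space is nonzero then so is its subspace $\cK_{P_0}\cap\cH_\xi$.
Hence the scalar does not depend on $n$.

The projection $E_P$ commutes with $X$ and preserves each $\cH_\xi$.
So it suffices to show that the spaces $E_P\cK_{P^n}$ span a dense subspace of $\cK_P$.
Let $f\in\cK_P$ be orthogonal to all $\cK_{P^n}$.
For almost every $y$, its restriction $f^y\in L^2(\mu_y)$ satisfies $\langle f^y,T^n_\alpha\gamma^l\rangle_y=0$ for all $n,l\geq0$.
The symbol $(\gamma^l)_l$ is a monomial.
So for $l\geq1$ the resonance $\lambda(u,0,l)$ in Prop.~\ref{prop:res} gives $\phi^u_{0l}(\bar f^y)=0$.
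Thus $f^y$ is constant, and the case $l=0$ shows that it vanishes.
\end{proof}

\section{Decomposition and comparison of the representations}\label{sec:proofs}

Every ample group contains a subgroup as in \S~\ref{sec:comm}, and such a subgroup preserves each $\cH_\xi$.

\begin{proof}[Proof of Thm.~\ref{thm:irr}]
Let $X$ be as in \S~\ref{sec:comm}.
We show that it is a scalar on each $\cH_\xi$.
By Prop.~\ref{prop:scalar}, every nonempty multicurve $x$ satisfies $Xx\in c(x)x+\C\Omega$ for some number $c(x)$.
Moreover $c(x)=c(x')$ if $x$ and $x'$ are disjoint and homologous modulo $2$.
We must prove that $c(x)$ depends only on the class of $x$.

If the class is zero, then $c(x)=c(\gamma^2)$ for any component $\gamma$ of $x$.
The number $c(\gamma^2)$ is the same for disjoint curves, hence for all curves, since the curve graph is connected.

If the class is nonzero and $x$ is disconnected, join two components by a band disjoint from the rest, and discard any trivial circle.
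The new multicurve is disjoint from $x$, homologous to it, and has fewer components.
So we may assume that $x$ is a nonseparating curve.
The kernel of the action of $\Gamma$ on $H_1(\Sigma,\Z/2)$ is transitive on the nonseparating curves in a given class.
It is generated by the squares of Dehn twists~\cite{Hu}.
(In genus two, note that the quotient by these squares is a quotient of the symmetric group $\mathfrak S_6\simeq\operatorname{Sp}(4,\Z/2)$.)
It therefore suffices to prove $c(T_\gamma^2x)=c(x)$ for every curve $\gamma$ meeting $x$.

Choose $P\ni\gamma$ such that all curves of $P$ meet $x$.
This can be done by applying a high power of a pseudo-Anosov map on each component of $\Sigma\setminus\gamma$.
Put $m=m(x)$.
The operator $X$ preserves the closure of every $\cS_{\leq m'}$, so by Cor.~\ref{cor:pol} it commutes with the projection onto $L^2(\omega_m)$.
The multicurves with intersection vector $m$ project, up to sign, to the monomials $w^p$, $p\in\Z^P$.
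These are thus eigenvectors of $X$, and their eigenvalues $c_p$ are the corresponding values of $c$.

As $X$ is self-adjoint, $c_p=c_{p'}$ whenever the Fourier coefficient of $\omega_m$ at $p-p'$ is nonzero.
So $p\mapsto c_p$ is invariant under the group generated by the Fourier support of $\omega_m$.
This group contains the Fourier support of $\log\omega_m$, since the two functions are invariant under the same translations of the torus.
In the expansion of $\log\omega_m$, the denominator of~\eqref{eq:omega} contributes only positive terms, among them every $w^{2\ell}$.
The numerator contributes only even powers of single variables.
So the group contains every $2\ell$, and taking differences, it contains $2e$ for every $e\in P$.
Since $T_\gamma^2$ multiplies the symbol by $w_\gamma^{2m_\gamma}$, we get $c(T^2_\gamma x)=c(x)$.

Thus the commutant of any ample group $G$ consists of operators which are scalar on $\C\Omega$ and on each $\cH_\xi$.
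Such an operator commutes with $G$ exactly when the scalars are constant on $G$-orbits.
By Schur's lemma this is the statement of the theorem.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:disj}]
We may take $G$ as in \S~\ref{sec:comm}.
Let $X\colon\cH^q\to\cH^{q'}$ be an intertwiner.
Let $\beta$ be a nonseparating curve, and choose a simple decomposition $P$ containing it.
As in \S~\ref{sec:comm}, $X$ intertwines the projections $E_P$ and $\mathbb E_\beta$.
So it restricts to a map $\int^\oplus\cE_y\to\int^\oplus\cE'_{y'}$ intertwining $K_\infty$ and the $K_n$, $n\in N_\alpha\Z$.

By Prop.~\ref{prop:fibre}(2), no fibre of the first integral is equivalent to a fibre of the second.
Apply Lem.~\ref{lem:dirint} to their direct sum, with $B$ the projection onto the first summand.
Since $X$ commutes with the resulting von Neumann algebra, it vanishes on $(1-\mathbb E_\beta)\cK_P$.
This space contains the nonzero vectors $(1-\mathbb E_\beta)\beta\in\cH_{[\beta]}$ and $(1-\mathbb E_\beta)\beta^2\in\cH_0$.
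As $\beta$ varies, we see that the kernel of $X$ meets every $\cH_\xi$.
By Thm.~\ref{thm:irr} it contains them all.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:vac}]
The fixed space of a normal subgroup is $\Gamma$-invariant, so it is a sum of some of the three summands.
If it is larger than $\C\Omega$, then the subgroup fixes either $\gamma$ or $\gamma^2$ for every nonseparating curve $\gamma$.
It then commutes with the Dehn twists along these curves, which generate $\Gamma$.
So it is central.
\end{proof}

\end{document}
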